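\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.3cm,vmargin=3.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}

\title[The Betti numbers of the handlebody group]{The Betti numbers of the handlebody group\\ between degrees $2g$ and $3g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
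We show that the $k$th rational Betti number of the mapping class group of a genus $g$ handlebody is $g^{g+o(g)}$, uniformly for $2g-3\le k\le 3g-g/\log g$. On a logarithmic scale, each of these Betti numbers is as large as the sum of all of them. The classes are products of Dehn twists with top-dimensional cycles in moduli spaces of graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V_g$ be a handlebody of genus $g\ge2$, and let $\HH_g=\Mod(V_g)$ be its mapping class group. This group lies between two better known ones: it embeds in the mapping class group of $\partial V_g$, and it surjects onto $\Out(F_g)$. Petersen and Wade \cite{PW} proved that $\HH_g$ is a virtual duality group of dimension $4g-5$ and identified its dualising module. A principal motivation for such a theorem is to understand the cohomology of the group outside the stable range.

Each of the two neighbouring groups contributes unstable classes. The rational cohomology of $\Out(F_g)$ injects into that of $\HH_g$ (see Theorem \ref{lifting}), and it lives in degrees at most $2g-3$. Hainaut and Petersen \cite{HP} showed that the top weight cohomology of $\mathcal M_g$, studied by Chan, Galatius and Payne \cite{CGP}, also injects, and it lives in degrees at least $3g-3$. Borinsky, Br\"uck and Willwacher \cite{BBW} have analysed the weight adjacent to the top one. The Euler characteristic calculations of Borinsky--Vogtmann \cite{BV} and Borinsky \cite{Bor} show that both sources grow super-exponentially with $g$, but they do not say in which degrees.

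These two sources leave out an interval of about $g$ degrees. Our first main theorem determines the growth of the Betti numbers in almost all of this interval.

\begin{thmA}\label{thm:A}
There are constants $c,C>0$ such that the following hold for all sufficiently large $g$.
\begin{enumerate}
\item If $2g-3\le k\le 3g-g/\log g$, then
\[
\Big(\frac{c\,g}{\log^2 g}\Big)^{g}\ \le\ \dim H^k(\HH_g,\Q)\ \le\ \sum_j\dim H^j(\HH_g,\Q)\ \le\ (Cg)^g .
\]
In particular $\dim H^k(\HH_g,\Q)=g^{g+o(g)}$, uniformly in this range.
\item If $2g-3\le k\le 3g-22\sqrt g$, then $H^k(\HH_g,\Q)\ne0$.
\end{enumerate}
\end{thmA}

Thus the maximal growth exponent is attained in $(1-o(1))g$ consecutive degrees, which is a quarter of the virtual cohomological dimension. We are not aware of an earlier super-exponential lower bound in any specified degree of the interval between $2g-3$ and $3g-3$.

\begin{rem}
Let $\mathrm{St}=\widetilde H_{2g-3}(\mathbf{NS},\Q)$, where $\mathbf{NS}$ is the complex of non-simple disc systems in $V_g$. By \cite[Theorems A and C]{PW} we have $H^k(\HH_g,\Q)\cong H_{4g-5-k}(\HH_g,\mathrm{St})$. Theorem \ref{thm:A} therefore also gives the growth of the homology of the dualising module, in degrees from $g+o(g)$ to $2g-2$.
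\end{rem}

The lower bounds come from a comparison with moduli spaces of graphs. Let $\K_{g,n}$ be the moduli space of graphs of rank $g$ with $n$ labelled legs (Definition \ref{def:K}). For $g>0$ it has dimension $2g-3+n$. So the spaces $\K_{g-q,2q}$ with $0\le q<g$ all have the same dimension $2g-3$.

\begin{defn}\label{def:mu}
Let $B_q=S_2\wr S_q\le S_{2q}$ be the group preserving the partition $\{1,2\},\dots,\{2q-1,2q\}$. Let $\eps\colon B_q\to\{\pm1\}$ be the sign of the induced permutation of the $q$ pairs. We write $\mu(g,q)$ for the multiplicity of $\eps$ in $H_{2g-3}(\K_{g-q,2q},\Q)$.
\end{defn}

\begin{thmA}\label{thm:B}
For $g\ge 2$ and $0\le q<g$ we have $\dim H_{2g-3+q}(\HH_g,\Q)\ge\mu(g,q)$.
\end{thmA}

\begin{thmA}\label{thm:C}
Let $h\ge4$ be even, and suppose that $0\le q\le g-15h$. Then
\[
\mu(g,q)\ \ge\ g^{-2h}\binom{\binom{h-2}{2}}{g-15h}.
\]
\end{thmA}

\begin{rem}
For $q=0$, Theorem \ref{thm:C} is a statement about $H_{2g-3}(\Out(F_g),\Q)$. This group has been computed in small rank by Bartholdi \cite{Bar} and by Grego, V\'itek and Willwacher \cite{GVW}. What matters here is that the bound does not depend on $q$.
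\end{rem}

\begin{rem}
We do not determine all the Betti numbers of $\HH_g$. Our method gives no lower bound below degree $2g-3$ or above degree $3g-3$, and it leaves a gap of order $\sqrt g$ just below the latter. The reason for the upper limit is explained in Remark \ref{rem:limit}. We also do not know whether the factor $\log^2g$ in Theorem \ref{thm:A} can be removed.
\end{rem}

\subsection{An outline of the proofs}

The group $\HH_g$ acts on the contractible complex of simple disc systems, which is a cube complex of dimension $2g-3$. The stabiliser of a top-dimensional cube is virtually a free abelian group generated by Dehn twists. To see that a homology class of $\HH_g$ is nonzero, it is enough to see that it leaves a nonzero trace on the top cubes. No cocycle has to be constructed.

Cut $V_g$ along $q$ discs. A top-dimensional cycle in $\K_{g-q,2q}$ lifts to the mapping class group of the cut handlebody, by the formality of the framed little discs operad. We multiply the lift by the $q$ twists about the cutting discs. The trace of the product on the top cubes remembers the $\eps$-isotypic part of the original cycle, and Theorem \ref{thm:B} follows.

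For Theorem \ref{thm:C} we build cycles in two layers.
\begin{enumerate}
\item The inner layer is a circle with $h-1$ arcs attached. The feet of the arcs slide around the circle, sweeping out a torus of dimension $2h-3$.
\item The outer layer consists of $2(g-h)$ points, which run along cycles of the inner graph. Each point carries a leg or one end of a further edge.
\end{enumerate}
The top homology of this family is a space of polynomials invariant under a unipotent group. Its monomials are multigraphs with $h$ vertices and $g-h$ edges. For $h$ of order $g/\log g$ there are $g^{g+o(g)}$ monomials, while imposing invariance costs only a factor $g^{O(h)}$.

The danger is cancellation, since one graph may be divided into layers in many ways. We show that every suitably symmetric cycle of the family passes through a top cube on which the division into layers is unique.

\subsection{Earlier work}
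The description of $\HH_g$ by graphs, and the formality theorem, are due to Giansiracusa \cite{Gi} and Giansiracusa--Salvatore \cite{GS}. The inner torus represents the free abelian subgroup of rank $2h-3$ in $\Out(F_h)$ that Culler and Vogtmann \cite{CV} used to bound the cohomological dimension from below. Letting points run over a graph and then gluing them is an assembly map in the sense of Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV}. The idea of detecting classes on the top cells of a contractible complex was used for Torelli groups by Bestvina--Bux--Margalit \cite{BBM} and Gaifullin \cite{Ga}, and for the $\ell^2$-homology of $\Out(F_n)$ by Gaboriau--No\^us \cite{GN}.

\section{Background on disc systems and graphs}

All homology has rational coefficients unless we say otherwise. In this section $V$ is a handlebody of genus $g\ge1$ with $n$ marked discs on its boundary, where $2g-2+n>0$. The group $\Mod(V)$ consists of the isotopy classes of orientation-preserving diffeomorphisms that fix the marked discs pointwise. We put $N=2g-3+n$.

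\subsection{Two cube complexes}

A \emph{graph of type $(g,n)$} is a finite connected graph of rank $g$ with $n$ labelled legs, all of whose vertices have valence at least three. Legs count towards the valence, but they are not edges. Isomorphisms act on half-edges and respect the labels of the legs. A forest in such a graph has at most $N$ edges, with equality exactly when the graph is trivalent and the forest is a maximal tree.

\begin{defn}\label{def:K}
Let $\K_{g,n}$ be the space of isometry classes of graphs of type $(g,n)$ with edge lengths in $(0,1]$, such that the \emph{short} edges, those of length less than $1$, form a forest. An edge is contracted when its length tends to zero. Edges that are not short are called \emph{long}.
\end{defn}

The space $\K_{g,n}$ is glued from the quotients $[0,1]^F/\Aut(G,F)$, where $F$ is a forest in $G$. For $n=0$ it is the quotient of the spine of Outer space by $\Out(F_g)$, so it has the rational homology of $\Out(F_g)$ \cite{CV}.

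A system of disjoint, pairwise non-isotopic, essential discs in $V$ is \emph{simple} if it cuts $V$ into balls. As usual, discs parallel to a marked disc are excluded. Let $X(V)$ be the realisation of the poset of isotopy classes of simple disc systems. The following is \cite[Proposition 6.3]{Gi}, and rests on work of McCullough and Hatcher--Wahl; see also \cite[\S4.2]{PW}.

\begin{thm}\label{contractible}
The complex $X(V)$ is contractible.
\end{thm}

A simple system $D$ has a dual graph $G$ of type $(g,n)$. Deleting a subset $F\subset D$ leaves a simple system if and only if $F$ is a forest in $G$. In that case the interval from $D\setminus F$ to $D$ is a cube $[0,1]^F$, and these cubes make $X(V)$ into a cube complex of dimension $N$.

Every isomorphism of dual graphs is induced by a mapping class, since the pieces are balls. Hence $X(V)/\Mod(V)=\K_{g,n}$, and the stabiliser of the cube $(D,F)$ is an extension of $\Aut(G,F)$ by a group $P_G$. The group $P_G$ is the product of the mapping class groups of the pieces, with the two boundary twists at each edge identified. When $G$ is trivalent, $P_G$ is free abelian on the twists indexed by the edges and legs, and $\Aut(G)$ acts by permuting these twists.

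\subsection{The trace on the top cubes}

Write $\det F$ for the top exterior power of $\Q^F$. By Theorem \ref{contractible}, the equivariant homology spectral sequence \cite[VII.7]{Br} reads
\begin{equation}\label{ss}
E^1_{p,q}=\bigoplus_{[G,F],\ |F|=p}\big(\det F\otimes H_q(P_G)\big)_{\Aut(G,F)}\ \Longrightarrow\ H_{p+q}(\Mod(V)).
\end{equation}
We write $C^q_{g,n}=E^1_{N,q}$ for its last column. Thus $C^q_{g,n}$ is spanned by isomorphism classes of trivalent graphs $G$ with a maximal tree $T$, an ordering of the edges of $T$, and an ordered set of $q$ edges or legs. Changing either ordering multiplies a generator by the sign of the permutation.

\begin{defn}
Write $X=X(V)$, and let $X^{(N-1)}$ be its $(N-1)$-skeleton. The \emph{trace} is the map
\[
\rho\colon H_{N+q}(\Mod(V))=H^{\Mod(V)}_{N+q}(X)\longrightarrow H^{\Mod(V)}_{N+q}(X,X^{(N-1)})=C^q_{g,n}.
\]
\end{defn}

The space $C^0_{g,n}$ is the top cellular chain group of $\K_{g,n}$, so it contains $H_N(\K_{g,n})$. For $q=0$ the trace is the natural map $H_N(\Mod(V))\to H_N(\K_{g,n})$ followed by this inclusion.

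\begin{thm}[Giansiracusa, Giansiracusa--Salvatore]\label{lifting}
The natural map $H_*(\Mod(V))\to H_*(\K_{g,n})$ is surjective.
\end{thm}

\begin{proof}
We recall how this follows from \cite{Gi} and \cite{GS}. By cutting along simple disc systems, Giansiracusa identifies $B\Mod(V)$ with the part of type $(g,n)$ of the derived modular envelope of the cyclic operad $fD$ of framed little discs. This is the homotopy colimit, over a category of graphs, of the functor that decorates each vertex by a space of $fD$. On rational homology, the map to $\K_{g,n}$ is the projection to the nerve of the category.

Giansiracusa and Salvatore prove that $C_*(fD,\R)$ and $H_*(fD,\R)$ are connected by quasi-isomorphisms of cyclic operads. The real chains on the homotopy colimit therefore split, up to quasi-isomorphism, according to the homological degree of the decorations. The spaces of $fD$ are connected, so the summand of degree zero maps isomorphically onto the homology of the nerve.
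\end{proof}

\subsection{An upper bound}

\begin{prop}\label{upper}
We have $\sum_j\dim H_j(\HH_g)\le(2^{14}g)^g$.
\end{prop}

\begin{proof}
The homology of the mapping class groups of planar surfaces with boundary is the Batalin--Vilkovisky operad \cite{Ge}. It is generated under gluing by the class of a point for a pair of pants and the class of the twist for an annulus. So this homology is spanned by the fundamental classes of tori generated by twists about disjoint curves.

The mapping class group of a planar surface with at least three boundary components is the direct product of its group of boundary twists and the pure mapping class group of the punctured sphere. Hence the product of the groups of the pieces surjects onto $P_G$ in homology.

It follows that the $E^1$-page of \eqref{ss} is spanned by elements given by a maximal disc system and three of its subsets: the system $D$, the forest $F$, and the set of twists. Up to sign, such an element depends only on the dual trivalent graph with its three sets of edges. A trivalent graph of rank $g$ is obtained by pairing the leaves of a planar trivalent tree with $2g$ leaves, so there are at most $4^{2g}(2g)^g$ such graphs. Each has at most $8^{3g}$ triples of sets of edges.
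\end{proof}

\section{Dehn twists and top-dimensional cycles}

Fix $g\ge2$ and $0\le q<g$. Define
\[
\mathrm{gl}\colon C^0_{g-q,2q}\longrightarrow C^q_{g,0}
\]
by joining legs $2i-1$ and $2i$ to form an edge $e_i$, keeping the ordered maximal tree, and selecting the ordered set of edges $(e_1,\dots,e_q)$.

\begin{lem}\label{gl}
The map $\mathrm{gl}$ is injective on the $\eps$-isotypic subspace of $C^0_{g-q,2q}$.
\end{lem}

\begin{proof}
Consider the summand of $C^q_{g,0}$ spanned by the generators whose selected edges all lie outside the tree. Cutting the selected edges of such a generator gives a connected trivalent graph of type $(g-q,2q)$ with a maximal tree. The labelling of its legs is well defined up to $B_q$. Reordering the selected edges introduces a sign, and reversing one of them does not. So $\mathrm{gl}$ identifies this summand with the coinvariants $(C^0_{g-q,2q}\otimes\eps)_{B_q}$.
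\end{proof}

\begin{prop}\label{twisting}
The image of the trace $\rho\colon H_{2g-3+q}(\HH_g)\to C^q_{g,0}$ contains $\mathrm{gl}(z)$ for every $z\in H_{2g-3}(\K_{g-q,2q})$.
\end{prop}

\begin{proof}
Let $D_0$ be a system of $q$ discs in $V_g$ with connected complement. Cutting along $D_0$ gives a handlebody $V'$ of genus $g-q$ with $2q$ marked discs, which we number so that the $i$th disc of $D_0$ gives rise to discs $2i-1$ and $2i$. The assignment $D\mapsto D\cup D_0$ embeds $X(V')$ as a subcomplex of $X(V_g)$, equivariantly for the gluing homomorphism $\Mod(V')\to\HH_g$. Both cube complexes have dimension $2g-3$.

The twists about the discs of $D_0$ commute with the image of $\Mod(V')$, and they fix $X(V')$ pointwise. We thus have a homomorphism
\[
j\colon \Z^q\times\Mod(V')\longrightarrow\HH_g
\]
for which the embedding is equivariant, with $\Z^q$ acting trivially on $X(V')$.

By Theorem \ref{lifting} there is a class $\tilde z\in H_{2g-3}(\Mod(V'))$ with $\rho(\tilde z)=z$. Let $\tau\in H_q(\Z^q)$ be the fundamental class. The embedding respects the $(2g-4)$-skeleta, so by naturality $\rho(j_*(\tau\times\tilde z))$ is the image of $\tau\times z$ under the induced map of relative equivariant homology groups. On the stabiliser of a top cube, $j$ sends the $i$th generator of $\Z^q$ to the twist indexed by $e_i$. The image of $\tau\times z$ is therefore $\pm\mathrm{gl}(z)$.
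\end{proof}

\begin{rem}\label{rem:limit}
The edges $e_i$ have length $1$ throughout the cycle, which is why their twists commute with it. A maximal tree misses only $g$ edges, so at most $g$ twists can be added in this way.
\end{rem}

\section{A family of cycles in the moduli space of graphs}

In this section $h\ge4$ is even, $m=g-h$, and $0\le q\le m$.

\subsection{The family}

Let $S=\R/2g\Z$, a circle of length $2g$, which we call the \emph{core}. Given points $s_i,t_i\in S$ for $0\le i\le h-2$, attach to the core an oriented \emph{arc} of length $2g$ from $s_i$ to $t_i$, for each $i$. We call $s_i$ and $t_i$ the \emph{feet} of the $i$th arc. Dividing by rotations of the core, we obtain a family of metric graphs of rank $h$ over the torus
\[
B=S^{2h-2}/S,\qquad \dim B=2h-3.
\]
Let $Y\to B$ be the $2m$-fold fibre power of this family. A point of $Y$ is one of these graphs together with points $p_1,\dots,p_{2m}$ on it, which need not be distinct. The space $Y$ is a compact polyhedron of dimension $2h-3+2m=2g-3$.

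\begin{defn}
Define $f\colon Y\to\K_{g-q,2q}$ as follows. Declare the feet and the points $p_j$ to be vertices. Attach leg $j$ at $p_j$ for $j\le 2q$. For $q<j\le m$, join $p_{2j-1}$ to $p_{2j}$ by an \emph{outer edge} of length $1$. Finally replace every edge length $\ell$ by $\min(\ell,1)$.
\end{defn}

The core and each arc are divided into fewer than $2g$ edges, so each of them contains a long edge. The short edges therefore form a forest, and $f$ is well defined and continuous.

A point of $Y$ maps to the interior of a top cube exactly when the feet and the points $p_j$ are all distinct, and the core and the arcs contain just one long edge each. We call the connected components of this locus the \emph{top cells} of $Y$. A top cell $\kappa$ is specified by the order of the vertices along the core and along the arcs, and by the positions of the long edges. It determines a trivalent graph $G_\kappa$ with a maximal tree $T_\kappa$, and the lengths of the short edges give a homeomorphism $\kappa\cong(0,1)^{T_\kappa}$.

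Order the edges of $T_\kappa$, and use this ordering to orient $\kappa$. A class $v\in H_{2g-3}(Y)$ then has a multiplicity $\deg_\kappa(v)\in\Q$ along $\kappa$, and
\begin{equation}\label{pushforward}
f_*v=\sum_\kappa\deg_\kappa(v)\,[G_\kappa,T_\kappa]\ \in\ C^0_{g-q,2q}.
\end{equation}

Let $\Sigma$ be the finite group of homeomorphisms of $Y$ generated by reflecting the core, by reversing and permuting the arcs, and by reversing and permuting the pairs $(p_{2j-1},p_{2j})$ with $j>q$. The map $f$ is $\Sigma$-invariant. It is also equivariant for the group $B_q$, which acts on $Y$ by permuting $p_1,\dots,p_{2q}$.

\subsection{The top homology of the family}

Let $b_0\in B$ be the point at which all the feet coincide. The graph over $b_0$ is a rose. Let $H$ be its first homology, with basis $x,a_0,\dots,a_{h-2}$ given by the core and the arcs. Let $E_i$ be the endomorphism of $H$ that sends $a_i$ to $x$ and kills the other basis vectors. The $E_i$ commute, and we let them act on tensors as derivations. We call a tensor \emph{flat} if it is killed by every $E_i$.

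\begin{lem}\label{homology}
The group $H_{2g-3}(Y)$ is isomorphic to the space of flat tensors in $H^{\otimes 2m}$. This isomorphism has the following properties.
\begin{enumerate}
\item For a top cell $\kappa$ and a flat tensor $v$ we have
\[
\deg_\kappa(v)=\pm\langle v,\xi_1\otimes\dots\otimes\xi_{2m}\rangle .
\]
Here $\xi_j=a_i^*$ if $p_j$ lies on the $i$th arc, and $\xi_j\in x^*+\mathrm{span}(a_0^*,\dots,a_{h-2}^*)$ if $p_j$ lies on the core.
\item Reflecting the core acts by $x\mapsto-x$, and reversing the $i$th arc acts by $a_i\mapsto-a_i$, in both cases followed by multiplication by $-1$. Permutations of the arcs act by permuting the $a_i$. A permutation of the points $p_j$ acts by its sign times the permutation of the tensor factors.
\end{enumerate}
\end{lem}

\begin{proof}
Over a small ball in $B$, the attaching maps of the arcs are fibrewise homotopic to constant ones. So the family of graphs, and hence $Y\to B$, is locally fibre homotopy trivial. The base and the fibre have dimensions $2h-3$ and $2m$, and the Leray--Serre spectral sequence gives
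\[
H_{2g-3}(Y)\cong H_{2h-3}(B,H^{\otimes2m})\cong(H^{\otimes 2m})^{\pi_1B}.
\]
Moving a foot of the $i$th arc once around the core acts on $H$ by $1\pm E_i=\exp(\pm E_i)$. The invariants are therefore the flat tensors.

For (1), restrict to a small ball in $B$ over which the feet are distinct. There $Y$ is a product, and the class is the orientation class of the ball times the parallel transport of $v$. Its multiplicity at a point is obtained by applying, in the $j$th factor, the functional that gives the coefficient of a cycle along the edge containing $p_j$. The parallel transport of $a_i$ consists of the $i$th arc and a path in the core. The functionals thus have the stated form.

For (2), all these symmetries fix $b_0$, so they act by their degree on $B$ times their action on the top homology of the fibre. The reflection acts by $-1$ on the odd-dimensional torus $B$. Reversing an arc transposes two coordinates of $S^{2h-2}$. Both have degree $-1$. Permuting arcs gives an even permutation of the coordinates. The sign in the last assertion is the Koszul sign.
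\end{proof}

Consider the algebra
\[
A=\Lambda^*(\Lambda^2H)\otimes\Sym^*(\Lambda^2H),\qquad A^{q,r}=\Lambda^q(\Lambda^2H)\otimes\Sym^r(\Lambda^2H).
\]
We regard $A^{q,m-q}$ as the subspace of $H^{\otimes 2m}$ with the corresponding symmetries. Up to sign, a monomial of $A$ is a loopless multigraph on the vertex set $\{x,a_0,\dots,a_{h-2}\}$. It has \emph{odd edges}, coming from the exterior algebra, and \emph{even edges}, coming from the symmetric algebra. The degree of a vertex counts edges of both kinds.

\begin{defn}
Let $W\subset A^{q,m-q}$ be the space of flat elements that are invariant under all permutations of $a_0,\dots,a_{h-2}$, and in whose monomials every vertex has odd degree at least $5$.
\end{defn}

By Lemma \ref{homology}(2), each element of $W$ defines a class in $H_{2g-3}(Y)$ that is fixed by $\Sigma$ and on which $B_q$ acts through $\eps$.

\subsection{Recognising the layers}

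The tree $T_\kappa$ consists of the core with its long edge removed, together with the two halves of each arc. We call the two ends of the long edge of the core, or of an arc, its \emph{tips}.

\begin{defn}
A top cell $\kappa$ is \emph{good} if it satisfies the following conditions.
\begin{enumerate}
\item All $2h$ tips are among the points $p_j$.
\item No outer edge joins two tips.
\item The first and last feet along the path $T_\kappa\cap S$ belong to different arcs.
\end{enumerate}
\end{defn}

\begin{lem}\label{recognise}
Let $\kappa$ be a good top cell and $\kappa'$ any top cell. Every isomorphism $(G_\kappa,T_\kappa)\to(G_{\kappa'},T_{\kappa'})$ is induced by an element of $\Sigma$ that carries $\kappa$ to $\kappa'$.
\end{lem}

\begin{proof}
By (1), the leaves of $T_\kappa$ are exactly the $2h$ tips. By (2), exactly $h$ edges outside $T_\kappa$ have both ends at leaves, namely the long edges of the core and the arcs.

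The tree $T_{\kappa'}$ then also has $2h$ leaves. Each leaf meets two half-edges outside the tree, where we count legs as half-edges. At any vertex of $G_{\kappa'}$, at most one half-edge is a leg or belongs to an outer edge. So each leaf meets an end of one of the $h$ long edges of the core and the arcs of $\kappa'$. There are only $2h$ such ends, so all of them are at leaves. The isomorphism must therefore match these $h$ edges with the corresponding edges of $\kappa$. Hence it preserves the union of the core and the arcs, and with it the set of feet, which are the trivalent vertices of this union.

The core of $\kappa'$ is a cycle in this union that passes through every foot and contains exactly one edge outside the tree. In $G_\kappa$, the cycle formed by the long edge of an arc and a path in $T_\kappa$ passes through only those feet that lie weakly between the two feet of that arc. By (3), these are not all the feet. So the isomorphism carries the core to the core, and hence arcs to arcs and outer edges to outer edges. It fixes the labels of the legs. The orientations and labels of the core, the arcs and the outer edges can be matched by an element of $\Sigma$.
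\end{proof}

\begin{prop}\label{injective}
The map $f_*\colon W\to H_{2g-3}(\K_{g-q,2q})$ is injective. In particular $\mu(g,q)\ge\dim W$.
\end{prop}

\begin{proof}
Let $v\in W$ be nonzero. Among the tensors $b_1\otimes\dots\otimes b_{2m}$ of basis vectors that occur in $v$, choose one with as few factors $x$ as possible. Place $p_j$ on the core if $b_j=x$, and on the $i$th arc if $b_j=a_i$.

The pairs $\{b_{2j-1},b_{2j}\}$ are the edges of a multigraph in which every degree is at least $5$. Any finite multigraph has an orientation in which the in-degree and out-degree of each vertex differ by at most one. Choose such an orientation, and at each vertex choose two outgoing edges. This selects two of the points $p_j$ on the core and two on each arc, and it never selects both points of a pair.

Arrange the vertices so that the selected points are the tips. Since there are at least two arcs, we can also arrange that the first and last feet belong to different arcs. This gives a good top cell $\kappa$.

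Expand $\xi_1\otimes\dots\otimes\xi_{2m}$ in Lemma \ref{homology}(1). We obtain $b_1^*\otimes\dots\otimes b_{2m}^*$ plus terms with fewer factors $x^*$, and the latter vanish on $v$ by our choice. So $\deg_\kappa(v)\neq0$.

The class $v$ is fixed by $\Sigma$. By Lemma \ref{recognise}, any isomorphism $(G_\kappa,T_\kappa)\to(G_{\kappa'},T_{\kappa'})$ therefore preserves multiplicities, if we use it to transport the orientation. Taking $\kappa'=\kappa$ shows that every automorphism of $(G_\kappa,T_\kappa)$ preserves the orientation, so that $[G_\kappa,T_\kappa]\ne0$. It also follows that all the terms of \eqref{pushforward} that involve this generator are equal. Hence $f_*v\ne0$.

The last assertion follows because $f$ is $B_q$-equivariant.
\end{proof}

\section{Counting flat multigraphs}

We keep the notation of the previous section. Put $s=h-2$ and $m_0=g-15h=m-14h$, and assume that $q\le m_0$. We first find many flat elements with $m_0$ edges. We then use the remaining $14h$ edges to correct the degrees and to make the vertices distinguishable.

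\begin{defn}
Let $M\subset A^{q,m_0-q}$ be spanned by the monomials in which $a_0$ has degree zero and no two of $a_1,\dots,a_s$ are joined by more than one edge.
\end{defn}

\begin{lem}\label{many flat}
There is a subspace $M_0\subset M$ of flat elements, all homogeneous of the same multidegree, with
\[
\dim M_0\ \ge\ g^{-2h}\binom{\binom s2}{m_0}.
\]
\end{lem}

\begin{proof}
Each simple graph on $\{a_1,\dots,a_s\}$ with $m_0$ edges gives a nonzero monomial of $M$, once we declare $q$ of its edges to be odd. So $\dim M\ge\binom{\binom s2}{m_0}$.

The operator $E_i$ moves one end of an edge from $a_i$ to $x$. It therefore preserves $M$, and $E_i^{m_0+1}=0$ on $M$. The kernel of an operator whose $e$th power vanishes has at least $1/e$ times the dimension of the whole space. We apply this successively to the commuting operators $E_1,\dots,E_s$, and note that $E_0$ vanishes on $M$. The flat elements of $M$ thus form a subspace of dimension at least $(m_0+1)^{-s}\dim M$.

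This subspace is graded by the degrees of $a_1,\dots,a_s$, which determine the degree of $x$ and take at most $(m_0+1)^s$ values. We let $M_0$ be a largest graded piece.
\end{proof}

Write $[u,w]\in A^{0,1}$ for the even edge $u\wedge w$. The elements $[x,a_i]$ are flat. So are the Pfaffians
\[
P_j=[x,a_0][a_j,a_{j+1}]-[x,a_j][a_0,a_{j+1}]+[x,a_{j+1}][a_0,a_j],\qquad 1\le j<s,
\]
since $P_j$ is the image of $x\wedge a_0\wedge a_j\wedge a_{j+1}$ under an equivariant map $\Lambda^4H\to\Sym^2(\Lambda^2H)$. For $\eta\in\{0,1\}$ and integers $n_0,\dots,n_s\ge5$, consider the flat element
\[
v_0=P_1^{\eta}\,\prod_{j=1}^{s-1}P_j^2\ \prod_{i=0}^{s}[x,a_i]^{n_i}.
\]
It is homogeneous in every vertex. Let $d_i$ be the degree of $a_i$ in $v_0u$, for $u\in M_0$.

\begin{lem}\label{marker}
The exponents can be chosen so that $v_0$ has exactly $14h$ edges, every $d_i$ is odd, and each of $d_0$ and $d_1$ differs from all the other $d_i$.
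\end{lem}

\begin{proof}
The first condition says that $2\eta+4(s-1)+\sum n_i=14h$. Given $\eta$, the second condition prescribes the parity of each $n_i$. Changing $\eta$ changes three of these parities, so we may choose $\eta$ to make the prescribed parity of $\sum n_i$ even.

Take $n_i\in\{5,6\}$ of the right parity for $i\ge2$. The sum $n_0+n_1$ is then determined, it has the right parity, and it is at least $14h-2-10(h-3)=4h+28$. There are thus more than $2h$ choices of $n_0,n_1\ge5$ with the right parities. Each of the equations $d_0=d_1$, $d_0=d_i$ and $d_1=d_i$, with $2\le i\le s$, rules out at most one choice. There are $2h-5$ such equations.
\end{proof}

\begin{prop}\label{count}
With $v_0$ as in Lemma \ref{marker}, the formula
\[
\Phi(u)=\sum_{\sigma}\sigma(v_0u),
\]
where $\sigma$ runs over the permutations of $a_0,\dots,a_s$, defines an injection $M_0\to W$.
\end{prop}

\begin{proof}
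The element $\Phi(u)$ lies in $A^{q,m-q}$, and it is flat and invariant under permutations. In each of its monomials, every $a_i$ has odd degree at least $5$. The degree of $x$ is also at least $5$. It equals $2m-\sum d_i$, which is odd because there are $h-1$ summands $d_i$ and $h$ is even. So $\Phi(u)\in W$.

Call a monomial \emph{standard} if it has the following three properties.
\begin{itemize}
\item Each $a_i$ has degree $d_i$.
\item No edge joins $a_0$ to another $a_i$.
\item Among $a_1,\dots,a_s$, the pairs joined by at least two edges are exactly the pairs $\{a_j,a_{j+1}\}$.
\end{itemize}
Let $\pi\colon A\to A$ be the algebra map that kills the edges, of both kinds, between $a_0$ and the other $a_i$. Then $\pi(P_j)=[x,a_0][a_j,a_{j+1}]$, so $\pi(v_0)$ is a monomial in even edges. Moreover $\pi(v_0u)=\pi(v_0)u$. By the definition of $M$, every monomial of $\pi(v_0)u$ is standard.

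Suppose that a standard monomial $\nu$ occurs in $\sigma(v_0u)$. Comparing degrees shows that $\sigma$ fixes $a_0$ and $a_1$. Then $\sigma^{-1}\nu$ occurs in $v_0u$ and has no edge between $a_0$ and another $a_i$. It therefore occurs in $\pi(v_0u)$, and so is standard too. Hence $\sigma$ is an automorphism of the path $a_1,a_2,\dots,a_s$ that fixes $a_1$, which forces $\sigma=1$.

The standard part of $\Phi(u)$ is thus exactly $\pi(v_0)u$. Multiplication by a monomial in even edges is injective on $A$, so $\Phi$ is injective.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The $\eps$-isotypic subspace of $H_{2g-3}(\K_{g-q,2q})\subset C^0_{g-q,2q}$ has dimension $\mu(g,q)$. By Lemma \ref{gl} it embeds in $C^q_{g,0}$. By Proposition \ref{twisting} its image is contained in $\rho(H_{2g-3+q}(\HH_g))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
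Propositions \ref{injective} and \ref{count} give $\mu(g,q)\ge\dim W\ge\dim M_0$. Now apply Lemma \ref{many flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Rational homology and cohomology have the same dimension, so the upper bound is Proposition \ref{upper}. Put $q=k-2g+3$, and let $g$ be large.

For (1), let $h$ be the largest even integer that is at most $g/(16\log g)$. Then
\[
0\le q\le g-g/\log g+3\le g-15h\qquad\text{and}\qquad \binom{h-2}2\ge \frac{g^2}{600\log^2g}.
\]
We apply Theorems \ref{thm:B} and \ref{thm:C}, together with the inequality $\binom ab\ge(a/b)^b$, to obtain
\[
\dim H^k(\HH_g,\Q)\ \ge\ g^{-2h}\Big(\frac{g}{600\log^2g}\Big)^{g-15h}\ \ge\ g^{-17h}\Big(\frac{g}{600\log^2g}\Big)^{g}.
\]
Since $g^{17h}\le e^{17g/16}$, this is a bound of the required form.

For (2), let $h$ be the smallest even integer that is at least $\sqrt{2g}+3$. Then $\binom{h-2}{2}\ge g$, so the binomial coefficient in Theorem \ref{thm:C} is nonzero. Since $15\sqrt2<22$, we also have
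\[
0\le q\le g-22\sqrt g+3\le g-15h.
\]
Hence $\mu(g,q)>0$, and Theorem \ref{thm:B} completes the proof.
\end{proof}

\begin{thebibliography}{CHKV}

\bibitem[Bar]{Bar} L. Bartholdi, \emph{The rational homology of the outer automorphism group of $F_7$}, New York J. Math. 22 (2016).

\bibitem[BBM]{BBM} M. Bestvina, K.-U. Bux and D. Margalit, \emph{The dimension of the Torelli group}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bor]{Bor} M. Borinsky, \emph{On the Euler characteristic of the commutative graph complex and the top weight cohomology of the moduli space of curves}, preprint, 2024.

\bibitem[BBW]{BBW} M. Borinsky, B. Br\"uck and T. Willwacher, \emph{Weight 2 cohomology of graph complexes of cyclic operads and the handlebody group}, preprint, 2023.

\bibitem[BV]{BV} M. Borinsky and K. Vogtmann, \emph{The Euler characteristic of the moduli space of graphs}, Adv. Math. 432 (2023).

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

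\bibitem[CGP]{CGP} M. Chan, S. Galatius and S. Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$}, J. Amer. Math. Soc. 34 (2021).

\bibitem[CHKV]{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016).

\bibitem[CV]{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).

\bibitem[GN]{GN} D. Gaboriau and C. No\^us, \emph{On the top-dimensional $\ell^2$-Betti numbers}, Ann. Fac. Sci. Toulouse Math. 30 (2021).

\bibitem[Ga]{Ga} A. A. Gaifullin, \emph{On infinitely generated homology of Torelli groups}, preprint, 2018.

\bibitem[Ge]{Ge} E. Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. 159 (1994).

\bibitem[Gi]{Gi} J. Giansiracusa, \emph{The framed little 2-discs operad and diffeomorphisms of handlebodies}, J. Topol. 4 (2011).

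\bibitem[GS]{GS} J. Giansiracusa and P. Salvatore, \emph{Cyclic operad formality for compactified moduli spaces of genus zero surfaces}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem[GVW]{GVW} M. Grego, T. V\'itek and T. Willwacher, \emph{The homology of $\Out(F_8)$ and $\Aut(F_7)$}, arXiv:2609.30872.

\bibitem[HP]{HP} L. Hainaut and D. Petersen, \emph{Top weight cohomology of $M_{g,n}$ and the handlebody group}, preprint, 2023.

\bibitem[PW]{PW} D. Petersen and R. D. Wade, \emph{The handlebody group is a virtual duality group}, preprint, 2024.

\end{thebibliography}

\end{document}
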